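\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amsthm,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\def\RR{\mathbb{R}}
\def\vol{{\rm Vol}}
\def\conv{{\rm conv}}

\begin{document}
\title{Godbersen's inequality relative to a subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By a convex body we mean a compact convex subset of $\RR^n$ which has interior points. If $A,A'\subset\RR^n$ are non-empty, compact and convex, Minkowski's theorem gives
\begin{equation}\label{eq:mink}
\vol(A+tA')=\sum_{j=0}^n\binom nj V(A[n-j],A'[j])\,t^j,\qquad t\ge0 .
\end{equation}
The mixed volume $V$ appearing here is non-negative and continuous, and in each of its $n$ arguments it is Minkowski linear and increasing under inclusion. We write $h_A$ for the support function of $A$ and $S_A$ for its surface area measure, so that $\int h_{A'}\,dS_A=nV(A[n-1],A')$. These and the other standard facts used below can be found in Chapter 5 of \cite{Schneider}. For a convex body $K\subset\RR^n$ put
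\[ V_j(K)=\frac{V(K[n-j],-K[j])}{\vol(K)},\qquad G_K(t)=\sum_{j=0}^n V_j(K)\,t^j, \]
with $G_K=1$ for a point. The numbers $V_j(K)=V_{n-j}(K)$ are positive affine invariants. A centrally symmetric body has $G_K=1+t+\dots+t^n$, and a simplex has $G_K=(1+t)^n$. For two polynomials or power series, $P\preceq P'$ will mean that no coefficient of $P$ exceeds the corresponding coefficient of $P'$.

Godbersen \cite{Godbersen} conjectured in 1938 that $G_K\preceq(1+t)^n$. In \cite{AEFO} each single term of $G_K(t)$ was shown to be at most $(1+t)^n$, and Artstein-Avidan \cite{A} (see also \cite{AP}) obtained the same bound for the sum of the terms. Equivalently,
\begin{equation}\label{eq:sum}
\sum_{j=0}^n\lambda^j(1-\lambda)^{n-j}V_j(K)\le1,\qquad\lambda\in[0,1].
\end{equation}
The conjecture was verified for anti-blocking bodies in \cite{ASS}, and in 2026 Kotrbat\'y and Mouamine \cite{KM} proved it in general. The equality case was completed by Fry\v s, Kotrbat\'y, Mouamine and Wang \cite{FKMW} and by Friedland, Putterman and Szusterman \cite{FPS}.

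\begin{theorem}[\cite{KM,FKMW,FPS}]\label{thm:god}
Every convex body $K\subset\RR^n$ satisfies $G_K\preceq(1+t)^n$. If $V_j(K)=\binom nj$ for some $1\le j\le n-1$, then $K$ is a simplex.
\end{theorem}

Higher-order and multi-body extensions are given in \cite{FKMW,FPS,ACO}. All of these pay for each of the $n$ dimensions. For instance, they bound $V_j(K)$ by $\binom nj$ even when $K$ is a body of revolution, for which we shall see that the best constant is $2$.

In this note we prove a relative form of Theorem \ref{thm:god}, in which only the dimensions of a base subspace are paid for. Call a set $Q\subset\RR^d\times[0,\infty)^s$ \emph{down-closed} if together with $(x,\rho)$ it contains every $(x,\rho')$ with $0\le\rho'_i\le\rho_i$. Given a compact convex down-closed $Q$ and compact convex sets $B_i\subset\RR^{r_i}$ containing the origin, $r_i\ge1$, we form the compact convex set
\[ Q\langle B_1,\dots,B_s\rangle=\{(x,\rho_1b_1,\dots,\rho_sb_s):(x,\rho)\in Q,\ b_i\in B_i\}. \]
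The \emph{join} of convex bodies or points $K_0,\dots,K_e$ is the convex hull of copies of them placed in affinely independent flats. It has dimension $e+\sum\dim K_l$, and is determined up to an affine map.

\begin{theorem}\label{thm:main}
Let $d,s\ge0$, let $Q\subset\RR^d\times[0,\infty)^s$ be a down-closed convex body, and let $B_i\subset\RR^{r_i}$ be convex bodies with the origin in their interiors. Put $n=d+r_1+\dots+r_s$ and $K=Q\langle B_1,\dots,B_s\rangle\subset\RR^n$. Then
\begin{equation}\label{eq:main}
G_K(t)\preceq(1+t)^d\prod_{i=1}^sG_{B_i}(t).
\end{equation}
For any one $1\le j\le n-1$, the two coefficients of $t^j$ are equal if and only if
\begin{equation}\label{eq:Q}
Q=\conv\big(D\times\{0\}\cup\{(x_i,c_ie_i):1\le i\le s\}\big),
\end{equation}
where $c_i>0$, $D$ is a $d$-dimensional simplex and $x_1,\dots,x_s$ are distinct vertices of $D$. In this case $K$ is the join of $B_1,\dots,B_s$ and $d+1-s$ points.
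\end{theorem}

The case $s=0$ is Theorem \ref{thm:god}, on which we rely and of which we give no new proof. As soon as one of the $B_i$ is not a simplex, \eqref{eq:main} is strictly stronger than Theorem \ref{thm:god} for every $1\le j\le n-1$. Later in the note we also find the optimal dimension-free bound for bodies with a given finite group of symmetries, where the sections need not be homothetic.

Two lemmas are needed. The first replaces a pair of fibres by simplices lying in complementary coordinate subspaces. In $\RR^r$ let $T_q=\conv(0,e_1,\dots,e_q)$ and $T'_q=\conv(0,e_{q+1},\dots,e_r)$.

\begin{lemma}\label{lem:split}
Let $A,A'\subset\RR^N\times[0,\infty)$ be non-empty, compact, convex and down-closed, let $B,B'\subset\RR^r$ be compact convex sets containing the origin, and let $n=N+r$. Then for $0\le j\le n$
\[ V(A\langle B\rangle[n-j],A'\langle B'\rangle[j])\le\sum_{q=0}^r r!\,V(B[r-q],B'[q])\;V(A\langle T'_q\rangle[n-j],A'\langle T_q\rangle[j]). \]
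\end{lemma}

The second says that the price of a reflection depends only on the subspace shared by the two sets. As usual $\binom dk=0$ unless $0\le k\le d$.

\begin{lemma}\label{lem:flats}
Let $n=d+a+b$, and let $A\subset\RR^d\times\RR^a\times\{0\}$ and $A'\subset\RR^d\times\{0\}\times\RR^b$ be non-empty, compact and convex. Then for $0\le j\le n$
\[ V(A[n-j],-A'[j])\le\binom d{j-b}V(A[n-j],A'[j]). \]
\end{lemma}

Granting these, the inequality is quickly obtained.

\begin{proof}[Proof of inequality \eqref{eq:main}]
Let $r=r_1+\dots+r_s$, and let $S\subset\RR^d\times[0,\infty)^r$ be the body obtained from $Q$ by taking the standard simplex of $\RR^{r_i}$ in place of each $B_i$. Thus $(x,z)\in S$ when $z\ge0$ and $x$, together with the $s$ block sums of $z$, forms a point of $Q$. The volume of $Q\langle B_1,\dots,B_s\rangle$ is $\prod\vol(B_i)\int_Q\prod r_i\rho_i^{r_i-1}$, so
\begin{equation}\label{eq:volK}
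\vol(K)=\vol(S)\prod_{i=1}^s r_i!\,\vol(B_i).
\end{equation}
For $I\subset\{1,\dots,r\}$ let $S_I$ consist of the points of $S$ whose $z$-coordinates outside $I$ vanish. Fix $j$ and put $W_I=V(S_{I^c}[n-j],-S_I[j])$. By Lemma \ref{lem:flats} and monotonicity,
\begin{equation}\label{eq:W}
W_I\le\binom d{j-|I|}V(S_{I^c}[n-j],S_I[j])\le\binom d{j-|I|}\vol(S).
\end{equation}

We have $-K=Q^-\langle-B_1,\dots,-B_s\rangle$ with $Q^-=\{(-x,\rho):(x,\rho)\in Q\}$. Apply Lemma \ref{lem:split} to the pair $K,-K$ once for each block, treating all coordinates outside that block as $\RR^N$. At the end we are left with one pair of sets for each $q=(q_1,\dots,q_s)$ with $0\le q_i\le r_i$. If $I(q)$ consists of the first $q_i$ coordinates of the $i$th block, $i=1,\dots,s$, this pair is $S_{I(q)^c}$ and the image of $S_{I(q)}$ under $(x,z)\mapsto(-x,z)$. Changing the signs of the coordinates in $I(q)$ fixes the first set and turns the second into $-S_{I(q)}$. Hence the mixed volume of the pair is $W_{I(q)}$, and \eqref{eq:volK} and \eqref{eq:W} give
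\begin{equation}\label{eq:chain}
V_j(K)\le\sum_q\frac{W_{I(q)}}{\vol(S)}\prod_{i=1}^sV_{q_i}(B_i)\le\sum_q\binom d{j-q_1-\dots-q_s}\prod_{i=1}^sV_{q_i}(B_i).
\end{equation}
The last sum is the coefficient of $t^j$ on the right of \eqref{eq:main}.
\end{proof}

We postpone the lemmas and the equality case, and first record some consequences. Substituting $t=\lambda/(1-\lambda)$ shows that the left-hand side of \eqref{eq:sum} is bounded by the product of the same expressions for the fibres:
\[ \sum_{j=0}^n\lambda^j(1-\lambda)^{n-j}V_j(K)\le\prod_{i=1}^s\ \sum_{q=0}^{r_i}\lambda^q(1-\lambda)^{r_i-q}V_q(B_i)\le1 . \]
If the $B_i$ are centrally symmetric and $\lambda=1/2$, the product equals $\prod(r_i+1)2^{-r_i}$.

Next, a convex body which is invariant under the orthogonal group of each block is of the form $Q\langle B_1,\dots,B_s\rangle$ with Euclidean balls $B_i$. Therefore

\begin{cor}\label{cor:rot}
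If a convex body $K\subset\RR^d\times\RR^{r_1}\times\dots\times\RR^{r_s}$ is invariant under $O(r_1)\times\dots\times O(r_s)$, then
\[ G_K(t)\preceq(1+t)^d\prod_{i=1}^s(1+t+\dots+t^{r_i}). \]
For $s\le d+1$ every coefficient is optimal, and equality in one of the coefficients of $t,\dots,t^{n-1}$ holds only for joins of balls and points.
\end{cor}

In particular a body of revolution in $\RR^n$ satisfies $V_j(K)\le2$ for $1\le j\le n-1$, and $\vol(K-K)\le(2^{n+1}-2)\vol(K)$. In each of these inequalities circular cones are the only extremal bodies.

Taking for $Q$ the region below the graph of a concave function, and for $B_1$ a ball, we obtain Godbersen's inequality for $(1/r)$-concave functions.

\begin{cor}\label{cor:fun}
Let $r\ge1$ be an integer, and let $\phi\not\equiv0$ be a non-negative, upper semicontinuous concave function on a convex body $D\subset\RR^d$, $d\ge1$. On $D-tD$ define $\phi_t(y)=\max\{\phi(x)+t\phi(x'):x-tx'=y\}$. Then $\int\phi_t^r$ is a polynomial in $t>0$, and
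\[ \int_{D-tD}\phi_t^r\ \preceq\ \sum_{j=0}^{d+r}\binom{d+r}j\Big(\sum_{k=j-r}^j\binom dk\Big)t^j\int_D\phi^r . \]
The two sides agree at some $t>0$ if and only if $D$ is a simplex and $\phi$ is an affine function vanishing on a facet of $D$.
\end{cor}

At $t=1$ this is a sharp Rogers--Shephard inequality for the function $\phi^r$. Its constant, divided by $2^{d+r}$, tends as $r\to\infty$ to the constant $2^d$ found by Colesanti \cite{Colesanti} for log-concave functions.

The proof of Lemma \ref{lem:flats} rests on the following inequality of Artstein-Avidan, Chor and Ostrover \cite[Corollary 1.2]{ACO}, which they derived by adapting the argument of \cite{KM}. It is stated there for convex bodies and $1\le k\le d-1$. The values $k=0,d$ are trivial, and sets of lower dimension are covered by continuity.

\begin{lemma}[\cite{ACO}]\label{lem:ACO}
For non-empty compact convex sets $L,L'\subset\RR^d$ and $0\le k\le d$,
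\[ V(L[d-k],-L'[k])\le\binom dk V(L[d-k],L'[k]). \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:flats}]
Let $A_z,A'_{z'}\subset\RR^d$ be the sections of $A$ and $A'$ over $z\in\RR^a$ and $z'\in\RR^b$. For $t>0$ the section of $A\pm tA'$ over $(z,\pm tz')$ is $A_z\pm tA'_{z'}$. Integrating over the pairs for which both sections are non-empty, we get
\[ \vol(A\pm tA')=t^b\iint\vol_d(A_z\pm tA'_{z'})\,dz\,dz'. \]
Put $k=j-b$ and compare the coefficients of $t^j$. If $k<0$ or $k>d$ they vanish. Otherwise
\[ \binom njV(A[n-j],\pm A'[j])=\binom dk\iint V(A_z[d-k],\pm A'_{z'}[k])\,dz\,dz', \]
and it remains to apply Lemma \ref{lem:ACO} under the integral.
\end{proof}

For $r=1$ and $B=B'=[0,1]$, Lemma \ref{lem:split} is a one-coordinate form of the reverse Kleitman inequality for mixed volumes from \cite{ASS}. In the general case we view a union of Minkowski combinations as the projection of a convex body in one more dimension, a device used in \cite{KM} for the $L_p$ difference body. What has to be checked is that the resulting error term is non-negative coefficient by coefficient.

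\begin{proof}[Proof of Lemma \ref{lem:split}]
By \eqref{eq:mink}, the claim is that the polynomial
\[ R(t)=\sum_{q=0}^r r!\,V(B[r-q],B'[q])\,\vol(A\langle T'_q\rangle+tA'\langle T_q\rangle)-\vol(A\langle B\rangle+tA'\langle B'\rangle) \]
has non-negative coefficients. These depend continuously on the four sets. We may therefore assume that $A,A'$ are down-closed polytopes of dimension $N+1$, and that $B,B'$ are polytopes with the origin in their interiors. For $t>0$ consider the polytope
\[ M_t=\hat A+t\hat A'\subset\RR^N\times\RR^2,\quad\hat A=\{(x,\rho,0):(x,\rho)\in A\},\quad\hat A'=\{(x,0,\sigma):(x,\sigma)\in A'\}, \]
and denote the coordinates in $\RR^N\times\RR^2$ by $(y,\rho,\sigma)$.

Fix $y$ in the interior of the projection of $M_t$ to $\RR^N$. The section of $M_t$ over $y$ has the form $\{0\le\sigma\le\sigma_1,\ 0\le\rho\le f(\sigma)\}$, where $f$ is concave, non-increasing and piecewise linear. The section of $A\langle B\rangle+tA'\langle B'\rangle$ over $y$ is then the union of the sets
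\[ C_\sigma=f(\sigma)B+\sigma B',\qquad0\le\sigma\le\sigma_1 . \]
This union is the projection of the convex polytope $\{(z,\sigma):z\in C_\sigma\}$, so it is tiled by the projections of the lower facets. One of these is $f(0)B$. The others are swept out by the facets of $C_\sigma$ which move outwards as $\sigma$ grows, and the facet with unit normal $w$ moves with speed $h_{B'}(w)+f'(\sigma)h_B(w)$. Hence the section has volume
\[ U=f(0)^r\vol(B)+\int_0^{\sigma_1}\!\!\int_{S^{r-1}}\big(h_{B'}-|f'(\sigma)|h_B\big)_+\,dS_{C_\sigma}\,d\sigma . \]
In the same way, the section of $A\langle T'_q\rangle+tA'\langle T_q\rangle$ over $y$ is the union of the sets $f(\sigma)T'_q+\sigma T_q$. By Fubini's theorem its volume $U_q$ is given by
\[ U_0=\frac{f(0)^r}{r!},\qquad U_q=\int_0^{\sigma_1}\frac{f(\sigma)^{r-q}}{(r-q)!}\,\frac{\sigma^{q-1}}{(q-1)!}\,d\sigma\quad(q\ge1). \]
Now use $(\alpha-\beta)_+=\alpha-\min\{\alpha,\beta\}$ together with
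\[ \int_{S^{r-1}}h_{B'}\,dS_{C_\sigma}=r\sum_{q=1}^r\binom{r-1}{q-1}f(\sigma)^{r-q}\sigma^{q-1}V(B[r-q],B'[q]). \]
This gives
\[ \sum_{q=0}^r r!\,V(B[r-q],B'[q])\,U_q-U=\int_0^{\sigma_1}\!\!\int_{S^{r-1}}\min\{h_{B'},|f'(\sigma)|h_B\}\,dS_{C_\sigma}\,d\sigma . \]

We integrate this identity over $y$. The points $(y,f(\sigma),\sigma)$ run over those facets of $M_t$ whose outer unit normal $\nu=(u,\nu_1,\nu_2)$ has $\nu_1>0$. On such a facet $\nu_2\ge0$, $|f'|=\nu_2/\nu_1$ and $dy\,d\sigma=\nu_1\,d\mathcal H$, where $\mathcal H$ is surface measure. The facet normals of $M_t$ do not depend on $t>0$, and the facet with normal $\nu$ is $F_\nu+tF'_\nu$, where $F_\nu$ and $F'_\nu$ are the faces of $\hat A$ and $\hat A'$ in direction $\nu$. Thus
\begin{equation}\label{eq:R}
R(t)=\sum_{\nu:\,\nu_1>0}\ \int_{F_\nu+tF'_\nu}\int_{S^{r-1}}\min\{\nu_1h_{B'},\nu_2h_B\}\,dS_{\rho B+\sigma B'}\,d\mathcal H .
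\end{equation}
Expanding $S_{\rho B+\sigma B'}$ in mixed area measures, we see that $R(t)$ is a combination, with non-negative constant coefficients, of integrals $\int_{F_\nu+tF'_\nu}\rho^a\sigma^b\,d\mathcal H$. Since $\rho$ vanishes on $F'_\nu$ and $\sigma$ vanishes on $F_\nu$, such an integral is the $(N+1+a+b)$-dimensional volume of $P+tP'$, where
\[ P=\{(p,\xi,0):p\in F_\nu,\ \xi\in[0,\rho(p)]^a\},\qquad P'=\{(p,0,\xi'):p\in F'_\nu,\ \xi'\in[0,\sigma(p)]^b\}. \]
These are convex polytopes lying in parallel hyperplanes of $\RR^{N+2+a+b}$. By \eqref{eq:mink} the integral is a polynomial in $t$ with non-negative coefficients, and hence so is $R(t)$.
\end{proof}

To treat equality we need to know how $G$ behaves under joins, and under the \emph{free sum} $B_1\oplus B_2=\conv(B_1\times\{0\}\cup\{0\}\times B_2)$. The first formula comes from the body which was used in \cite{A}, following \cite{RS}, to prove \eqref{eq:sum}.

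\begin{lemma}\label{lem:join}
{\rm(a)} If $K$ is the join of $K_0,\dots,K_e$, then $G_K=(1+t)^e\prod_lG_{K_l}$.

{\rm(b)} If the convex bodies $B_1\subset\RR^{r_1}$ and $B_2\subset\RR^{r_2}$ have the origin in their interiors, then $G_{B_1}G_{B_2}-G_{B_1\oplus B_2}$ has positive coefficients in the degrees $1,\dots,r_1+r_2-1$.
\end{lemma}

\begin{proof}
(a) For a convex body $L\subset\RR^m$ let $\hat L=\{1\}\times L$ and $C_t(L)=\conv(\hat L\cup-t\hat L)$. Then
\[ \vol(C_t(L))=(1+t)\int_0^1\vol\big((1-\eta)L-\eta tL\big)\,d\eta=\frac{1+t}{m+1}\,G_L(t)\vol(L), \]
so that $(1+t)G_L(t)=\vol(C_t(L))/\vol(C_0(L))$. If the sets $\hat K_l$ are placed in complementary linear subspaces, their convex hull is a copy of $K$ lying in a hyperplane which misses the origin. Up to a linear map independent of $t$, the body $C_t(K)$ is therefore the free sum of the bodies $C_t(K_l)$. Each of these contains the origin, so the volume of the free sum is $\prod_l\vol(C_t(K_l))$ times a dimensional constant. Hence $(1+t)G_K=\prod_l(1+t)G_{K_l}$.

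(b) We have $B_1\oplus B_2=Q\langle B_1,B_2\rangle$ with $d=0$ and $Q=\conv(0,e_1,e_2)$. In the proof of \eqref{eq:main} apply Lemma \ref{lem:split} to the second block first. It suffices to show that the polynom $R(t)$ lost in this step has positive coefficients in the stated degrees. Here $B=B_2$, $B'=-B_2$ and
\[ M_t=\{(y,\rho,\sigma):0\le\rho\le1,\ 0\le\sigma\le t,\ y\in(1-\rho)B_1-(t-\sigma)B_1\}. \]
If $B_1$ and $B_2$ are polytopes, the normals with $\nu_1,\nu_2>0$ are proportional to $(u,h_{B_1}(u),h_{-B_1}(u))$, where $u$ is a unit facet normal of $B_1-B_1$. Put
\[ \mu(u,w)=\min\{h_{B_1}(u)h_{-B_2}(w),\,h_{-B_1}(u)h_{B_2}(w)\}. \]
After the substitution $\sigma\mapsto t\sigma$, formula \eqref{eq:R} becomes
\[ R(t)=t\int_0^1\!\!\int_0^1\!\!\iint\mu(u,w)\,dS_{(1-\rho)B_1-t(1-\sigma)B_1}(u)\,dS_{\rho B_2-t\sigma B_2}(w)\,d\rho\,d\sigma . \]
By continuity this holds for all $B_1,B_2$. The function $\mu$ is positive. For $0<\rho,\sigma<1$ the two area measures are polynomials in $t$ of degrees $r_1-1$ and $r_2-1$, all of whose coefficients are non-zero positive measures. The assertion follows.
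\end{proof}

We shall also use Shephard's theorem on shadow systems \cite{Shephard}. Suppose that two compact convex sets $L_\tau,L'_\tau$ are convex hulls of points which move parallel to one fixed direction, each point with its own constant speed, the speeds being bounded. Then $V(L_\tau[n-j],L'_\tau[j])$ is a convex function of $\tau$.

\begin{proof}[Proof of the equality case in Theorem \ref{thm:main}]
If $Q$ is as described in the theorem, then $K$ is the join of $B_1,\dots,B_s$ and $d+1-s$ points, and Lemma \ref{lem:join}(a) gives equality in every coefficient.

Conversely, suppose that equality holds for some $1\le j\le n-1$. All the numbers $V_q(B_i)$ are positive, so \eqref{eq:chain} forces equality throughout \eqref{eq:W} for each $I(q)$. Since $S$ is invariant under permutations of coordinates within a block, the same is true for every $I$. We now use the orthant decomposition of \cite{ASS}. In a difference $(x,z)-t(x',z')$ with $(x,z),(x',z')\in S$ we may lower $z$ and $z'$, without leaving $S$ and without changing the difference, until their supports are disjoint. Thus $S-tS$ is the union of the sets $S_{I^c}-tS_I$, and these lie over different orthants of $\RR^r$. Comparing the coefficients of $t^j$ in the volumes, we find
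\[ V_j(S)=\sum_I\frac{W_I}{\vol(S)}=\sum_I\binom d{j-|I|}=\binom nj . \]
By Theorem \ref{thm:god}, $S$ is a simplex.

As $S$ is down-closed in $z$, each of the hyperplanes $\{z_\alpha=0\}$ cuts out a facet of $S$. Hence $d+1$ vertices of $S$ have $z=0$, and they span a simplex $D\times\{0\}$. Each remaining vertex has exactly one non-zero $z$-coordinate and lies over a point of $D$. By symmetry, this point and the value of the coordinate depend only on the block. It follows that $Q$ has the form \eqref{eq:Q} with some $x_1,\dots,x_s\in D$, that is,
\[ K=K(x_1,\dots,x_s):=\conv\Big(D\times\{0\}\cup\bigcup_{i=1}^s\{x_i\}\times c_iB_i\Big), \]
where $c_iB_i$ is placed in the $i$th block.

It remains to locate the points $x_i$. For every choice of them in $D$, the body $K(x_1,\dots,x_s)$ satisfies \eqref{eq:main}, and by \eqref{eq:volK} its volume is the same. Shephard's theorem therefore shows that $V_j$ is a convex function of each $x_i$. Our configuration maximizes this function, so equality persists when $x_i$ is moved anywhere within the smallest face of $D$ containing it. If the $x_i$ are not distinct vertices, such moves lead to one of the following two configurations:
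\begin{enumerate}
\item[(i)] all the $x_i$ are vertices, and two of them coincide;
\item[(ii)] one $x_i$ is the midpoint of an edge, and all the others are vertices which do not belong to this edge.
\end{enumerate}
In case (i) the body is the join of $d+1$ sets, one for each vertex, namely the free sum of the $c_iB_i$ sitting at that vertex, or the vertex itself if there are none. In case (ii) it is the join of $d$ such sets, one of which is the free sum of a centred segment and $c_iB_i$. Recall that a segment has $G=1+t$. In both cases Lemma \ref{lem:join} shows that $G$ is bounded by the right-hand side of \eqref{eq:main} with at least one product $G_BG_{B'}$ replaced by $G_{B\oplus B'}$. The remaining factors have positive coefficients, so this replacement strictly lowers the coefficients of $t,\dots,t^{n-1}$. This contradiction completes the proof.
\end{proof}

We now drop all assumptions on the shape of the sections, and suppose only that $K$ has a finite group of symmetries. Then $V_j(K)$ is bounded independently of the dimension.

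\begin{theorem}\label{thm:group}
Let $\Gamma$ be a group of order $g$ of affine maps which preserve a convex body $K\subset\RR^n$, and let $d$ be the dimension of the flat of common fixed points of $\Gamma$. Then
\[ V_j(K)\le\sum_{i=0}^j\binom ji\binom di g^i(g-1)^{j-i},\qquad\text{that is,}\qquad G_K(t)\preceq\frac{(1+t)^d}{(1-(g-1)t)^{d+1}} . \]
For every finite group $\Gamma$ and all $d$ and $j$, this is the smallest constant which is valid in all dimensions. For $g=2$ and $j\ge1$ it is attained in every dimension $n\ge d+(d+1)j$.
\end{theorem}

For the trivial group $d=n$, and we recover the bound $\binom nj$. For a body which is symmetric about a $d$-dimensional flat, the constant is the number of integer points in the $\ell_1$-ball of radius $j$ in $\RR^d$.

\begin{proof}
We may assume that $\Gamma$ is linear and that its fixed space is $\RR^d\times\{0\}$. The average $P=\frac1g\sum_{\gamma\in\Gamma}\gamma$ maps $K$ onto a set $M\subset K\cap(\RR^d\times\{0\})$. From $-x=\sum_{\gamma\ne1}\gamma x-gPx$ we get $-K\subset(g-1)K-gM$. Therefore
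\[ V(K[n-j],-K[j])\le\sum_{i=0}^j\binom ji g^i(g-1)^{j-i}\,V(K[n-i],-M[i]). \]
By Lemma \ref{lem:flats} with $b=0$ and by monotonicity, the last mixed volume is at most $\binom di\vol(K)$. This is the inequality. The generating function of the constants is
\[ \sum_{i=0}^d\binom di\frac{(gt)^i}{(1-(g-1)t)^{i+1}}=\frac{(1+t)^d}{(1-(g-1)t)^{d+1}} . \]

For sharpness, the trivial group is dealt with by a simplex, so let $g\ge2$. Let $\Delta$ be a simplex whose $g$ vertices are indexed by $\Gamma$ and permuted by left multiplication. Then $\Gamma$ acts on the Cartesian power $B=\Delta^N$ with a single fixed point, and
\[ \sum_j\binom{N(g-1)}jV_j(B)\,t^j=\frac{\vol(B-tB)}{\vol(B)}=\Big(\sum_i\binom{g-1}i^2t^i\Big)^N . \]
Hence $V_j(B)\to(g-1)^j$ for each fixed $j$ as $N\to\infty$. On the join of $d+1$ copies of $B$ the group acts with a $d$-dimensional flat of fixed points. By Lemma \ref{lem:join}(a) this join has $G=(1+t)^dG_B^{d+1}$, which converges coefficientwise to the bound.

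For $g=2$, take the join of $d+1$ centrally symmetric bodies of dimensions $n_0,\dots,n_d\ge j$ with $\sum n_l=n-d$, and let $\Gamma$ reflect each of them in its centre. Then $G=(1+t)^d\prod_l(1+t+\dots+t^{n_l})$, and this agrees with $(1+t)^d/(1-t)^{d+1}$ up to degree $j$.
\end{proof}

For symmetry about a line, one further estimate gives the best constant for every $n$ and $j$.

\begin{theorem}\label{thm:axis}
If a convex body $K\subset\RR\times\RR^{n-1}$ is invariant under $(x,z)\mapsto(x,-z)$, then for $1\le j\le n-1$
\[ V_j(K)\le\min\{2j+1,\ 2(n-j)+1,\ n\}. \]
Equality holds for the join of two centrally symmetric bodies of dimensions $\lfloor\frac{n-1}2\rfloor$ and $\lceil\frac{n-1}2\rceil$.
\end{theorem}

\begin{proof}
The first two bounds follow from Theorem \ref{thm:group} and $V_j=V_{n-j}$, and the example is checked with Lemma \ref{lem:join}(a). For the third bound let $\tau_a(x,z)=(ax,z)$ and
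\[ \psi_j(a)=V(K[n-j],\tau_aK[j])/\vol(K), \]
so that $V_j(K)=\psi_j(-1)$. The projection of $K$ to the axis is a segment $M\subset K$, and $\tau_aK\subset\tau_bK+(a-b)M$. A mixed volume with $M$ as one argument depends on the other arguments only through their projections along $M$. Consequently
\[ \psi_j(a)\le\psi_j(b)+j\,|a-b|\,\frac{V(K[n-1],M)}{\vol(K)}\le\psi_j(b)+j\,|a-b| . \]
Applying the map $\tau_{1/a}$ shows that $\psi_j(a)=|a|\,\psi_{n-j}(1/a)$. Letting $a\to0$ and using the last estimate for $\psi_{n-j}$, we obtain $\psi_j(0)\le n-j$. Hence $\psi_j(-1)\le\psi_j(0)+j\le n$.
\end{proof}

\begin{remark}
{\rm We have not found the best constant for every type of symmetry in each fixed dimension. In Corollary \ref{cor:rot} the inequality is strict for $1\le j\le n-1$ when $s>d+1$. In Theorem \ref{thm:group} with $g\ge3$ we have shown sharpness only as $n\to\infty$. For symmetry about a $d$-dimensional flat, the answer is given by Theorem \ref{thm:axis} if $d=1$, and by Theorem \ref{thm:group} if $\min\{j,n-j\}\le\frac{n-d}{d+1}$. For $d\ge\frac{n-1}2$ it is $\binom nj$, since the simplex has such a symmetry. In all these cases the maximum is attained by a join of $d+1$ centrally symmetric sets whose dimensions differ by at most one. We do not know whether these joins remain extremal for the other values of $d$ and $j$.}
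\end{remark}

\end{document}
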